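# A short proof of the class-size criterion for commuting Sylow subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of the theorem of Beltrán, Felipe, Malle, Moretó, Navarro, Sanus, Solomon and Tiep that conjugacy class sizes detect nilpotent Hall $\{p,q\}$-subgroups. The reduction to simple groups is elementary. For groups of Lie type in non-defining characteristic, one argument covers the prime 2, one covers all classical groups, and one covers all exceptional groups.

## 1. Introduction

Fix distinct primes $p,q$. We write $x^G$ for a conjugacy class and $n_p$ for the $p$-part of an integer $n$.

**Theorem** ([B+, Theorem A]). *Let $G$ be a finite group. Some Sylow $p$-subgroup of $G$ centralizes some Sylow $q$-subgroup of $G$ if and only if*

$$q\nmid |x^G|\ \text{ for every $p$-element } x,\qquad p\nmid |y^G|\ \text{ for every $q$-element } y. \tag{$*$}$$

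Equivalently, $(*)$ characterizes the groups with a nilpotent Hall $\{p,q\}$-subgroup. Necessity of $(*)$ is immediate from Sylow's theorem, so we prove sufficiency.

**Previous work.** Kimmerle and Sandling [KS] showed that the character table determines whether nilpotent Hall subgroups exist. Their Proposition 2.3 also gives a reduction to simple groups. The explicit criterion $(*)$ is due to [B+], and I know of no other proof of it. The comparisons below refer to the arXiv version of [B+].

**What is new.** The contribution is the proof. It still uses the classification of finite simple groups, but it simplifies each main step.

1. *The reduction.* A single lemma handles an arbitrary normal subgroup, using only Sylow's theorem, the Frattini argument and Schur–Zassenhaus. The reduction in [B+] passes through several cases and uses Glauberman's lemma, Wielandt's theorem and the Schreier conjecture. We also discard cyclic Sylow subgroups at the outset, which removes many boundary cases.
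2. *The prime 2.* One paragraph treats all groups of Lie type. It replaces a type-by-type analysis based on reality theorems and centralizer tables.
3. *Classical groups.* Two kinds of elements of prime order settle the linear, unitary, symplectic and orthogonal groups together. This replaces three propositions with many subcases, which form the longest part of [B+].
4. *Exceptional groups.* A bound on element orders replaces the tables of Sylow normalizers, the distinction between good and bad primes, and the case-by-case choice of Levi subgroups.

The short arguments for inheritance of $(*)$, alternating groups, central extensions and the defining characteristic are those of [B+], and are repeated in full. The use of real elements, block diagonal elements and Sylow tori also goes back to [B+]. No result of that paper is assumed. The standard facts we use about the simple groups are stated where they are needed.

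The criteria for arbitrary sets of primes [B+, Theorems B and C] follow from the Theorem just as they do there. We neither need nor reprove the auxiliary result of [B+] that commuting nontrivial Sylow subgroups of a simple group are abelian.

## 2. Reduction to simple groups

Put $\pi=\{p,q\}$. Condition $(*)$ passes to normal subgroups and quotients. Indeed, class sizes there divide the corresponding class sizes in $G$, and $p$-elements and $q$-elements of a quotient lift to such elements of $G$.

**Lemma 1.** *Let $G$ satisfy $(*)$ and let $N\trianglelefteq G$. If $N$ and $G/N$ have nilpotent Hall $\pi$-subgroups, then so does $G$.*

*Proof.* Choose $A\in\mathrm{Syl}_p(N)$ and $B\in\mathrm{Syl}_q(N)$ with $[A,B]=1$. Since $G=N\,N_G(A)$, the subgroup $K=N\,C_G(A)$ is normal in $G$.

Every $q$-element of $G$ centralizes a Sylow $p$-subgroup of $G$, hence an $N$-conjugate of $A$, and therefore lies in $K$. So $q\nmid|G:K|$. Also $|K:C_G(A)|=|N:C_N(A)|$ is prime to $q$. Thus $q\nmid|G:C_G(A)|$. By this and symmetry,

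$$\text{the $q$-elements of $N_G(A)$ centralize $A$, and the $p$-elements of $N_G(B)$ centralize $B$.}\tag{1}$$

Let $M=N_G(A)\cap N_G(B)$. The Frattini argument for $B\in\mathrm{Syl}_q(N_N(A))$ gives $N_G(A)=N_N(A)M$, so $G=NM$. Since $AB\le N\cap M$, the index $|G:M|=|N:N\cap M|$ is prime to $pq$.

Now $(N\cap M)/AB$ is a normal $\pi'$-subgroup of $M/AB$ with quotient isomorphic to $G/N$. By Schur–Zassenhaus, $M/AB$ has a nilpotent Hall $\pi$-subgroup $H/AB$. Then $H$ is a Hall $\pi$-subgroup of $G$.

Let $P\in\mathrm{Syl}_p(H)$. Then $PB=PAB$ is normal in $H$, and $PB=P\times B$ by (1). Hence $P\trianglelefteq H$. Likewise $H$ has a normal Sylow $q$-subgroup, so $H$ is nilpotent. ∎

For the rest of the paper, $S$ is a counterexample of least order, and $p<q$. By Lemma 1, $S$ is simple. If a Sylow $p$- or $q$-subgroup were cyclic, applying $(*)$ to a generator would give commuting Sylow subgroups. Hence

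$$\text{the Sylow $p$-subgroups and the Sylow $q$-subgroups of $S$ are noncyclic.}\tag{2}$$

We shall use twice that a nontrivial real element of odd order has even class size. This holds because inversion acts on its class without fixed points.

## 3. Alternating and sporadic groups

If $S=\mathrm{Alt}(n)$, then $n\ge 2q$ by (2). A $q$-cycle therefore has class size $\binom nq(q-1)!$. This is divisible by $p$, contrary to $(*)$.

Let $S$ be sporadic or the Tits group. We use the Atlas [At]. The class $3A$ is real in each of these groups, which excludes $(p,q)=(2,3)$. The table lists all cases with $q\ge5$ and $q^2\mid|S|$, together with the centralizer order of an element of class $qA$.

| $q$ | group and centralizer order |
|---|---|
| 5 | ${}^2F_4(2)'$: 50; $J_2$, $He$: 300; $HS$: 500; $Fi_{22}$: 600; $McL$: 750; $Ru$: 1000; $Co_3$: 1500; $Suz$: 1800; $Co_2$, $Th$: 3000; $Fi_{23}$: 25200; $HN$: 630000; $Fi_{24}'$: 907200; $Ly$: 2250000; $Co_1$: $5\lvert J_2\rvert$; $B$: $10\lvert HS\rvert$; $M$: $5\lvert HN\rvert$ |
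| 7 | $He$, $Th$: 1176; $O'N$: 1372; $Co_1$, $Fi_{24}'$: 17640; $B$: 564480; $M$: $7\lvert He\rvert$ |
| 11 | $J_4$: 31944; $M$: $11\lvert M_{12}\rvert$ |
| 13 | $M$: 73008 |

In each case the class size is divisible by every prime less than $q$, contrary to $(*)$.

## 4. Groups of Lie type: the defining characteristic and the prime 2

By the classification, $S=G/Z(G)$ with $G=\mathbf G^F$. Here $\mathbf G$ is a simple, simply connected algebraic group in characteristic $\ell$, and $F$ is a Steinberg endomorphism. Let $r$ be the usual field parameter, as in $\mathrm{SU}_n(r)$, ${}^3D_4(r)$, or ${}^2F_4(r)$ with $r=2^{2m+1}$.

**Condition $(*)$ lifts to every finite central extension $L$ of $S$, and in particular to $G$.** Let $y\in L$ be a $q$-element with image $\bar y\in S$, and let $D$ be the preimage of $C_S(\bar y)$. The map $x\mapsto[y,x]$ is a homomorphism $D\to Z(L)$ with kernel $C_L(y)$. Its image has exponent dividing the order of $y$. So $|y^L|/|\bar y^S|$ is a power of $q$. The same argument applies to $p$.

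**Neither prime equals $\ell$.** The group $G$ contains a regular unipotent element, and every semisimple element commuting with it is central [Ca2, 5.1.5, 5.1.7]. If $\ell\in\pi$, then $(*)$ makes a Sylow subgroup for the other prime central in $G$. This contradicts (2).

In ${}^2B_2(r)$ and ${}^2G_2(r)$, the Sylow subgroups for odd primes other than $\ell$ are cyclic [GLS, §6.5]. So (2) excludes these two families.

### Standard facts on tori

All tori below are $F$-stable. For the following facts, see [MT, Chapters 14, 24, 25] and [BM].

**(T1)** If $g\in G$ is semisimple, then $C_{\mathbf G}(g)$ is connected reductive of maximal rank, and each of its maximal tori contains $g$.

**(T2)** Let $\mathbf H\le\mathbf G$ be $F$-stable, connected, reductive and of maximal rank. Its order formula has the form
$$|\mathbf H^F|=\ell^{\,m}\prod_\Phi\Phi(r)^{a_\Phi(\mathbf H)},$$
where $\Phi$ runs over the cyclotomic polynomials. The exponent $a_\Phi(\mathbf H)$ is the maximum of $a_\Phi(\mathbf T)$ over the maximal tori $\mathbf T$ of $\mathbf H$. For each such torus, $\sum_\Phi a_\Phi(\mathbf T)\deg\Phi=\operatorname{rank}\mathbf G$.

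In type ${}^2F_4$, (T2) holds with the cyclotomic polynomials replaced by the seven expressions
$$r\pm1,\qquad r\pm\sqrt{2r}+1,\qquad r^2-r+1,\qquad r^2+r+1\pm\sqrt{2r}\,(r+1),$$
regarded as polynomials in $\sqrt r$ (see [BM, §3.F] and [EM]). In $|G|$ the first four have exponent 2 and the last three have exponent 1.

**(T3)** Outside type ${}^2F_4$, the group $\mathbf T^F$ contains a direct product of $a_\Phi(\mathbf T)$ cyclic groups of order $\Phi(r)$.

Write $a_\Phi=a_\Phi(\mathbf G)$, and call $\Phi$ a *factor* if $a_\Phi>0$. We say that a prime *divides* $\Phi$ if it divides $\Phi(r)$. A maximal torus $\mathbf T$ is *$\Phi$-maximal* if $a_\Phi(\mathbf T)=a_\Phi$.

**Lemma 2.** *If $p$ divides a factor $\Phi$, then every $q$-element of $G$ lies in a $\Phi$-maximal torus. The same holds with $p$ and $q$ interchanged.*

*Proof.* Let $y$ be a $q$-element and $\mathbf H=C_{\mathbf G}(y)$. Up to a power of $\ell$, the class size of $y$ is $\prod_\Psi\Psi(r)^{a_\Psi-a_\Psi(\mathbf H)}$. All the exponents are nonnegative by (T2). So $(*)$ forces $a_\Phi(\mathbf H)=a_\Phi$. By (T2), $\mathbf H$ contains a $\Phi$-maximal torus, and this torus contains $y$ by (T1). ∎

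### The prime 2

Suppose $p=2$. Then $r$ is odd, so $p$ divides $\Phi_1$. The $\Phi_1$-maximal tori are the maximally split ones. They have order $\prod_O(r^{|O|}-1)$, where $O$ runs over the $F$-orbits of simple roots [Ca2, §§2.9, 6.5]. By Lemma 2, $q$ divides some $r^{|O|}-1$.

The rank one subgroup of $G$ belonging to $O$ is $\mathrm{SL}_2(r^{|O|})$, or else $|O|=2$ and it is $\mathrm{SU}_3(r)\ge\mathrm{SL}_2(r)$. In either case a subgroup $\mathrm{SL}_2$ of $G$ contains an element of order $q$. Semisimple elements of $\mathrm{SL}_2$ are real, so this element has even class size in $G$, contrary to $(*)$.

From now on, **$p$ and $q$ are odd and different from $\ell$**.

## 5. Classical groups

Write $S=\Omega/Z(\Omega)$, where $\Omega$ is $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$. In the orthogonal case we may assume that $\dim V$ is even if $\ell=2$. Let $I(V)$ be the full isometry group, which is $\mathrm{GL}(V)$ in the linear case. When there is a form, all spaces below are nondegenerate and all direct sums are orthogonal.

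We use $(*)$ in the following form.

**(3)** *Let $g\oplus1\in\Omega$ be a $p$-element acting on $V=W\oplus W_0$, where $g$ fixes no nonzero vector of $W$. Then $q\nmid|g^{I(W)}|$. The same holds with $p$ and $q$ interchanged.*

Indeed, the centralizer of $g\oplus1$ in $I(V)$ is $C_{I(W)}(g)\times I(W_0)$. So $|g^{I(W)}|$ divides the class size of $g\oplus1$ in $I(V)$. In the linear and unitary cases the latter equals its class size in $\Omega$, because the determinant is surjective on the centralizer of a semisimple element. In the other cases $|I(V):\Omega|$ is a power of 2. This proves (3).

### Standard facts on classical groups

Put $t=r$ in the linear case, $t=-r$ in the unitary case, and $t=r^2$ otherwise. For $s\in\pi$, let $k=k_s$ be the order of $t$ modulo $s$. Define $z=z_s$ by
$$z=t^k\quad\text{(linear, unitary)},\qquad z=\pm r^k\quad\text{(symplectic, orthogonal)},$$
with the sign chosen so that $z\equiv1\pmod s$. Note that $\Omega$ contains every $s$-element of $I(V)$, unless $k=1$ in the linear or unitary case.

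Let $U$ be the space of the same kind as $V$ of dimension $k$ (linear, unitary) or $2k$ (symplectic, orthogonal). In the orthogonal case its type is the sign of $z$. The group $I(U)$ has a cyclic torus $T$ of order $|z-1|$. The pair $(U,T)$ depends only on $k$ and $z$, and has the following properties.

**(C1)** If $W$ is a space of the same kind as $V$, and $a$ is maximal such that $U^a$ embeds in $W$, then $T\wr\mathrm{Sym}(a)$ contains a Sylow $s$-subgroup of $I(W)$.

**(C2)** The integer $\dim U$ divides $s-1$. Let $H_s\le\mathbb F_s^\times$ be the subgroup of that order. If $u\in T$ has order $s$, its eigenvalues are $\lambda^h$ for $h\in H_s$, where $\lambda$ is a primitive $s$-th root of unity. The centralizer of $u\oplus u$ in $I(U^2)$ is $\mathrm{GL}_2(r^k)$ if $z>0$, and $\mathrm{GU}_2(r^k)$ if $z<0$.

Fact (C1) goes back to Weir [We]. It follows from the order formulas and the identity $(z^i-1)_s=i_s(z-1)_s$. Fact (C2) is the usual description of semisimple elements of prime order [BG, Chapter 3].

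### Step 1: the two primes have the same $k$ and $z$

Fix $s\in\pi$ and an element $u\in T$ of order $s$. By (2) and (C1), $U^2$ embeds in $V$.

The $\ell'$-part of $|I(U^2)|$ is $\left|\prod_{i=1}^{2k}(t^i-1)\right|$, except in the orthogonal case. There it is $(t^k-1)\prod_{i=1}^{2k-1}(t^i-1)$ or twice this. In every case it is divisible by
$$(z^2-1)\prod_{i=1}^{k}(t^i-1).$$
By (C2), the centralizer order of $u\oplus u$ has $\ell'$-part $|(z-1)(z^2-1)|$. So the class size of $u\oplus u$ in $I(U^2)$ is divisible by
$$D_s=\frac{t^k-1}{z-1}\,\prod_{i=1}^{k-1}(t^i-1).$$

The other prime in $\pi$ does not divide $D_s$. This follows from (3), except when $k=1$ in the linear or unitary case, and then $D_s=1$.

Hence $k_p\ge k_q$ and $k_q\ge k_p$. In the linear and unitary cases this already gives $z_p=z_q$. In the other cases $t^k=z_q^2$, so $z_q+1$ divides $D_q$. Then $p$ divides $z_q^2-1$ but not $z_q+1$, and again $z_p=z_q$.

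Thus the same $U$ and $T$ serve for both primes. Let $a$ be maximal such that $U^a$ embeds in $V$.

### Step 2: $a<p$

Suppose $a\ge p$, and take $v\in T$ of order $q$. Since $|H_q|=\dim U\le p-1<q-1$, we can choose $j\in\mathbb F_q^\times\setminus H_q$. If $k=1$ in the linear or unitary case, then $H_q=1$ and we choose $j=1-p$. Put
$$g=v^j\oplus\underbrace{v\oplus\dots\oplus v}_{p-1}\in I(U^p).$$
Then $g\oplus1\in\Omega$, since in the case just singled out its determinant is 1.

By (C2), $v^j$ and $v$ have no common eigenvalue. So the centralizer of $g$ in $I(U^p)$ lies in $I(U)\times I(U^{p-1})$. By (C1),
$$|I(U)\times I(U^{p-1})|_p=(|T|_p)^p,\qquad |I(U^p)|_p=p\,(|T|_p)^p .$$
Hence $p$ divides $|g^{I(U^p)}|$, contrary to (3).

Therefore $a<p<q$. By (C1), the abelian group $T^a$ contains a Sylow $p$-subgroup and a Sylow $q$-subgroup of $I(V)$. Intersecting with the normal subgroup $\Omega$ and passing to $S$ gives commuting Sylow subgroups of $S$, a contradiction.

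## 6. Exceptional groups

This section does not use $p<q$, so every statement in it also holds with the primes interchanged.

Call a factor $\Phi$ *full* if $a_\Phi\deg\Phi=\operatorname{rank}\mathbf G$. A $\Phi$-maximal torus then has order $\Phi(r)^{a_\Phi}$. The factors for ${}^2F_4$ were given in §4. For the other types they are as follows.

| type | $\prod\Phi^{a_\Phi}$ |
|---|---|
| $G_2$ | $\Phi_1^2\Phi_2^2\Phi_3\Phi_6$ |
| $F_4$ | $\Phi_1^4\Phi_2^4\Phi_3^2\Phi_4^2\Phi_6^2\Phi_8\Phi_{12}$ |
| ${}^3D_4$ | $\Phi_1^2\Phi_2^2\Phi_3^2\Phi_6^2\Phi_{12}$ |
| $E_6$ | $\Phi_1^6\Phi_2^4\Phi_3^3\Phi_4^2\Phi_5\Phi_6^2\Phi_8\Phi_9\Phi_{12}$ |
| ${}^2E_6$ | $\Phi_1^4\Phi_2^6\Phi_3^2\Phi_4^2\Phi_6^3\Phi_8\Phi_{10}\Phi_{12}\Phi_{18}$ |
| $E_7$ | $\Phi_1^7\Phi_2^7\Phi_3^3\Phi_4^2\Phi_5\Phi_6^3\Phi_7\Phi_8\Phi_9\Phi_{10}\Phi_{12}\Phi_{14}\Phi_{18}$ |
| $E_8$ | $\Phi_1^8\Phi_2^8\Phi_3^4\Phi_4^4\Phi_5^2\Phi_6^4\Phi_7\Phi_8^2\Phi_9\Phi_{10}^2\Phi_{12}^2\Phi_{14}\Phi_{15}\Phi_{18}\Phi_{20}\Phi_{24}\Phi_{30}$ |

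In types $G_2$, $F_4$ and ${}^2F_4$, every factor is full. The next table covers every non-full factor $\Phi$ with $a_\Phi\ge2$. It gives the orders of the $\Phi$-maximal tori, with the power of $\Phi$ written first. The entries come from the lists in [Ca1] and [DM]; for ${}^2E_6$, replace $r$ by $-r$ in $E_6$.

| type | orders |
|---|---|
| ${}^3D_4$ | $\Phi_1^2\cdot\Phi_3,\qquad \Phi_2^2\cdot\Phi_6$ |
| $E_6$ | $\Phi_2^4\cdot\Phi_1^2,\qquad \Phi_4^2\cdot\Phi_1^2,\qquad \Phi_6^2\cdot\Phi_3$ |
| ${}^2E_6$ | $\Phi_1^4\cdot\Phi_2^2,\qquad \Phi_4^2\cdot\Phi_2^2,\qquad \Phi_3^2\cdot\Phi_6$ |
| $E_7$ | $\Phi_3^3\cdot\Phi_1,\qquad \Phi_6^3\cdot\Phi_2,\qquad \Phi_4^2\cdot\Phi_1^i\Phi_2^{3-i}\quad(0\le i\le3)$ |

All we need from this table is that each factor after a dot is full. Lemma 2 and (T3) now give:

**(E1)** If one of $p,q$ divides a full factor $\Phi$, then both do. In that case, outside type ${}^2F_4$, the order of every $p$-element of $G$ divides $\Phi(r)$.

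**(E2)** If $p$ divides a factor $\Phi$ with $a_\Phi\ge2$, then $q$ divides either $\Phi$ or a full factor.

Let $d$ be the order of $r$ modulo $p$. Recall that $p\mid\Phi_j(r)$ exactly when $j=dp^i$ for some $i\ge0$, and that $\Phi_{dp^i}(r)_p=p$ for $i\ge1$. Consequently

$$\text{two distinct factors cannot both be divisible by $pq$.}\tag{4}$$

This also holds in type ${}^2F_4$, where 3 is the only prime dividing two of the seven factors.

### Step 1: each of $p,q$ divides only one factor

Suppose that $p$ divides two factors. By (E1) and (4), it divides at most one full factor. This excludes $G_2$, $F_4$ and ${}^2F_4$. It also excludes $E_8$ with $(p,d)=(5,4)$, since $\Phi_4$ and $\Phi_{20}$ are full there.

Some $\Phi_{dp^i}$ with $i\ge1$ is a factor, and $d\mid p-1$. The list of factors therefore shows that $d\le2$ and that one of the following holds:

- $p=3$;
- $p=5$, and the type is $E_6$ with $d=1$ or ${}^2E_6$ with $d=2$;
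- $p\in\{5,7\}$, and the type is $E_7$ or $E_8$.

Write $r\equiv\varepsilon\pmod p$ with $\varepsilon=\pm1$. We use the following subsystem subgroups [LSS, Table 5.1]. If $p=3$, then $G\ge{}^3D_4(r)\ge\mathrm{SL}_2(r^3)$. Otherwise $G$ contains a central quotient of $\mathrm{SL}_{p+1}(r)$ if $\varepsilon=1$, and of $\mathrm{SU}_{p+1}(r)$ if $\varepsilon=-1$.

In each case the linear or unitary group has a cyclic subgroup of order $r^p-\varepsilon$, and its centre has order prime to $p$. So $G$ has an element of order
$$(r^p-\varepsilon)_p=p\,(r-\varepsilon)_p .$$
This number divides no $\Phi_j(r)$. By (E1), neither $p$ nor $q$ divides a full factor.

In particular, the factors $\Phi_d$ and $\Phi_{dp}$ are not full. This leaves only $p=3$ in type $E_6$ or ${}^2E_6$. There $\Phi_d$ and $\Phi_{3d}$ both have exponent at least 2. By (E2), $q$ divides both of them, contrary to (4).

### Step 2: it is the same factor

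Let $\Phi$ be the unique factor divisible by $p$, and let $\mathbf T$ be a $\Phi$-maximal torus. By (T2), $\mathbf T^F$ contains a Sylow $p$-subgroup of $G$. If $\Phi$ is not full, then the type is not ${}^2F_4$, and $a_\Phi\ge2$ by (2) and (T3).

So by (E1) or (E2), $q$ divides $\Phi$ or a full factor $\Psi$. In the latter case $p$ also divides $\Psi$ by (E1), whence $\Psi=\Phi$. Thus $\Phi$ is also the unique factor divisible by $q$.

The abelian group $\mathbf T^F$ therefore contains both a Sylow $p$-subgroup and a Sylow $q$-subgroup of $G$. Their images are commuting Sylow subgroups of $S$. This contradiction proves the Theorem. ∎
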